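\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Proof}{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{Random walking shocks with arbitrary densities in the $n$-component priority ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every asymmetry and all densities $0<\rho_-<\rho_+<1$ we construct a shock measure of the asymmetric simple exclusion process (ASEP) on $\Z$ whose time evolution is exactly the mixture of its own translates by a simple random walk. Earlier results of this kind require the two fugacities to have ratio $q^2$. The new measure approaches its asymptotic states at rate $\exp(-c|x|^\gamma)$, for any prescribed $\gamma<1$. We prove that $\gamma=1$ is impossible for weak shocks unless the fugacity ratio is an integer power of $q^2$. The construction extends to a shock in any one mode of the $n$-component priority ASEP, with all species present at positive density.
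\\[.3cm]\textbf{Keywords:} Asymmetric simple exclusion process, Shocks, Intertwining, Matrix product ansatz
\\[.3cm]\textbf{AMS subject classifications:} 60K35. Secondary: 82C22, 82C23
\end{abstract}

\section{Introduction}

\subsection{Informal overview: Model, methods, and results}

In the $n$-component priority ASEP every site of $\Z$ carries a species from $\{0,\dots,n\}$. Two neighbours are exchanged at rate $wq$ if the left one is the larger and at rate $wq^{-1}$ if it is the smaller, where $q>1$. Belitsky and Sch\"utz \cite{BS18} found product measures with $K$ shocks that evolve into mixtures of measures of the same kind, the shock positions following a $K$-particle exclusion process. Their theorem has two restrictions. Away from the shocks only the species $0$ and $n$ occur, and the densities on the two sides of each shock must satisfy
\begin{equation}\label{res}
\frac{\rho_+(1-\rho_-)}{\rho_-(1-\rho_+)}=q^2 .
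\end{equation}
We remove the first restriction for all $K$ and the second for a single shock. There are three results.

(i) {\it All densities:} For any $0<\rho_-<\rho_+<1$ there is a shock measure that performs an exact random walk (Theorem \ref{T1}). A one-parameter deformation of the matrix product algebra gives a signed solution of the evolution equation. The main work is to show that a suitable average of its translates is positive.

(ii) {\it Optimal localization:} This measure has stretched exponential tails with any prescribed exponent below one. For weak shocks, exponential tails force the left side of \eqref{res} to be an integer power of $q^2$ (Theorem \ref{T2}).

(iii) {\it All species:} A queue that adds one species preserves every exact shock dynamics (Theorem \ref{T3}). This gives a random walking shock in each mode of the $n$-component process for arbitrary densities (Theorem \ref{T4}). It also extends the $K$-shock theorem of \cite{BS18} to multi-species backgrounds.

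\subsection{Relation to earlier work}

A shock of the ASEP is microscopically sharp \cite{FKS}, and its position obeys a central limit theorem \cite{FF}. The stationary state seen from a second-class particle was computed for all densities in \cite{DJLS,DLS}, and \cite{DLS} observed that it is a product measure under \eqref{res}. Exact random walk dynamics under \eqref{res} was proved in \cite{BS02}. It was extended to second-class particles in \cite{BFKR}, to $n$ species in \cite{BS18}, and to systems with boundaries in \cite{Sch,Bal}. All these results concern product measures and assume \eqref{res}. For general densities, a random walk with the rates \eqref{rates} below is the postulate of the phenomenological domain wall theory \cite{KSKS,SA}. We know of no earlier exact version.

We borrow several tools. The quadratic algebra and its telescoping mechanism are from \cite{DEHP}. Our algebra reduces at $s=1$ to that of \cite{DLS}, and the triangular basis in Lemma \ref{Lcl} is of the type used in \cite{MS}. The function $\omega$ in Lemma \ref{Llow} is the two-line weight of Bryc and Zatitskii \cite{BZ}; see \cite{SY} for sharp results on stationary shocks obtained from such weights. The queue is that of Martin \cite{Mar}, which extends \cite{FM}. That adding a species intertwines the dynamics is known on the ring \cite{AAMP}, and the Yang--Baxter structure behind it is explained in \cite{ANP}. We give a direct proof for non-stationary measures on $\Z$.

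\subsection{Plan of the paper}

Section 2 contains the definitions, Section 3 the results, and Section 4 the proofs. Two auxiliary lemmas are in the Appendix.

\section{The process and its shocks}

\subsection{Generator and notation}

Put $r=wq$, $\ell=wq^{-1}$ and $\tau=\ell/r$. We allow the totally asymmetric case, so $0\le\tau<1$, with $\tau^0=1$. The time unit is fixed by $r-\ell=1$. The generator acts on cylinder functions of $\eta\in\{0,\dots,n\}^\Z$ by
\[
\cL g(\eta)=\sum_{k\in\Z}\big(r\one_{\{\eta_k>\eta_{k+1}\}}+\ell\one_{\{\eta_k<\eta_{k+1}\}}\big)\big[g(\eta^{k,k+1})-g(\eta)\big],
\]
where $\eta^{k,k+1}$ is $\eta$ with the two sites exchanged. The semigroup is $S_t$. For $1\le\alpha\le n$, {\it mode} $\alpha$ is the configuration $m^\alpha_k=\one_{\{\eta_k\ge\alpha\}}$. Each mode is itself an ASEP.

For a measure $\mu$, its translate by $x$ sites to the right is $\mu_x$, and $\|\mu\|_I$ is the total variation norm of its restriction to the sites in $I$. Inequalities between measures hold setwise. A word $u\in\{0,1\}^N$ placed on an interval is identified with the indicator of its cylinder. The positive constants $C,c$ may change from line to line.

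\subsection{Walking shocks}

Fix $0<\rho_-<\rho_+<1$ and put
\begin{equation}\label{rates}
\Delta=\rho_+-\rho_-,\qquad z_\pm=\frac{\rho_\pm}{1-\rho_\pm},\qquad w^\pm=\frac{\rho_\pm(1-\rho_\pm)}{\Delta}.
\end{equation}
Let $P_t(x,y)$ be the transition probability of the walk on $\Z$ that jumps by $\pm1$ at rate $w^\pm$. Its drift $w^+-w^-=1-\rho_+-\rho_-$ is the Rankine--Hugoniot velocity, and $w^++w^-$ is the variance rate found in \cite{FF}.

\begin{df}
A probability measure $\mu$ is a {\rm walking shock} if
\begin{equation}\label{walk}
\mu_xS_t=\sum_{y\in\Z}P_t(x,y)\,\mu_y\qquad\text{for all }x\in\Z,\ t\ge0 .
\end{equation}
It is {\rm $\gamma$-localized} between $\pi^-$ and $\pi^+$ if for all $d\ge1$
\[
\|\mu-\pi^-\|_{(-\infty,-d]}+\|\mu-\pi^+\|_{[d,\infty)}\le Ce^{-cd^\gamma}.
\]
\end{df}

For $n=1$ let $\nu^\pm$ be the Bernoulli product measures with densities $\rho_\pm$. Let $\nu_k$ be the product measure with density $\rho_-$ on the sites $\le k$ and $\rho_+$ on the sites $>k$. For a distribution $\kappa$ on $\Z$ write $\nu[\kappa]=\sum_k\kappa(k)\nu_k$.

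\subsection{A queue that adds a species}

A measure on $\{0,\dots,n\}^\Z$ is {\it regular with bounds} $(\underline\varrho,\overline\varrho)$ if for every $\varepsilon>0$ there are $C,c$ such that, for all finite intervals $I$, the inequalities
\[
\sum_{k\in I}m^n_k\ge(\underline\varrho-\varepsilon)|I|,\qquad\sum_{k\in I}m^1_k\le(\overline\varrho+\varepsilon)|I|
\]
hold with probability at least $1-Ce^{-c|I|}$.

Let $\varrho\in(\overline\varrho,1)$. Take independent Bernoulli($\varrho$) variables $\chi_k$ (the services) and uniform variables $U_k$ on $(0,1)$, all independent of $\eta$. For each mode run, from right to left, the queue
\begin{equation}\label{queue}
d^\alpha_k=\chi_k\max\big(m^\alpha_k,\one_{\{U_k>\tau^{Y^\alpha_{k+1}}\}}\big),\qquad Y^\alpha_k=Y^\alpha_{k+1}+m^\alpha_k-d^\alpha_k .
\end{equation}
The output is $\eta'_k=\chi_k+\sum_\alpha d^\alpha_k\in\{0,\dots,n+1\}$. The new length $Y^\alpha_k$ is nondecreasing in $Y^\alpha_{k+1}$ and in $m^\alpha_k$. So the order $Y^1\ge\dots\ge Y^n$ is preserved, and the modes of $\eta'$ are $\chi,d^1,\dots,d^n$.

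Let $\cT_R$ be the kernel $\eta\mapsto\eta'$ obtained by starting from $Y^\alpha_{R+1}=0$. The lengths increase with $R$, and their limits are finite by Lemma \ref{Lq}. The limiting kernel is $\cT$. It commutes with translations.

\section{Results}

\subsection{Shocks with arbitrary densities}

\begin{theo}\label{T1}
Let $n=1$, $0\le\tau<1$, $0<\rho_-<\rho_+<1$ and $0<\gamma<1$. There are a distribution $\kappa$ on $\Z$ with $0<\kappa(k)\le Ce^{-c|k|^\gamma}$ and a probability measure $\mu$ such that:

\noindent (i) $\mu$ is a walking shock and is $\gamma$-localized between $\nu^-$ and $\nu^+$;

\noindent (ii) $c\,\nu[\kappa]\le\mu\le C\,\nu[\kappa]$;

\noindent (iii) $\mu(\eta_y)=\rho_-+\Delta\sum_{k<y}\kappa(k)$ for all $y\in\Z$.
\end{theo}

The measure is explicit: $\mu=\sum_k\kappa(k)\sigma_k$, with $\sigma_k$ from Proposition \ref{Psig} and $\kappa$ from Lemma \ref{Lk}.

Put $\kappa_t=\kappa*P_t(0,\cdot)$. By \eqref{walk} and (iii), the density of $\mu S_t$ at site $y$ is exactly $\rho_-+\Delta\sum_{k<y}\kappa_t(k)$. Applying $S_t$ to (ii) gives a statement about ordinary product initial data.

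\begin{cor}
With constants that do not depend on $t\ge0$,
\[
c\,\nu[\kappa_t]\le\nu[\kappa]S_t\le C\,\nu[\kappa_t],\qquad\nu_0S_t\le C\,\nu[\kappa_t].
\]
\end{cor}

\subsection{Limits on localization}

The range $\gamma<1$ in Theorem \ref{T1} cannot be enlarged.

\begin{theo}\label{T2}
Let $n=1$. Suppose that
\begin{equation}\label{weak}
\rho_+(1-\rho_+)+\rho_-(1-\rho_-)>\rho_+-\rho_-
\end{equation}
and that $\tau^kz_+\ne z_-$ for all integers $k\ge1$. Then no walking shock that is absolutely continuous with respect to $\nu_0$ is $1$-localized between $\nu^-$ and $\nu^+$.
\end{theo}

The arithmetic hypothesis cannot be dropped: under \eqref{res}, which reads $\tau z_+=z_-$, the measure $\nu_0$ is itself a walking shock \cite{BS02}.

\subsection{Multi-species backgrounds}

\begin{theo}\label{T3}
Let $G$ be a Markov generator with bounded rates on a countable set. Let $\mu^x$ be probability measures for the $n$-component process, indexed by this set and regular with common bounds $(\underline\varrho,\overline\varrho)$, such that
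\begin{equation}\label{inter}
\mu^xS_t=\sum_ye^{tG}(x,y)\,\mu^y .
\end{equation}
Then for $\varrho\in(\overline\varrho,1)$ the measures $\mu^x\cT$ are regular with bounds $(\underline\varrho,\varrho)$ and satisfy \eqref{inter} for the $(n+1)$-component process, with the same $G$.
\end{theo}

The map $\eta_k\mapsto n-\eta_{-k}$ is a symmetry of the dynamics. Conjugating $\cT$ by it gives a mirrored kernel, which adds a species of highest priority with any density in $(0,\underline\varrho)$.

The $K$-shock measures of \cite{BS18} are regular with bounds $(\rho_0,\rho_K)$, their outermost densities. Their shock exclusion dynamics therefore persists after adding any number of species of lower and higher priority at positive densities.

\begin{theo}\label{T4}
Let $n\ge1$, $1\le\alpha\le n$, $0\le\tau<1$, $0<\gamma<1$ and
\[
1>\varrho_1>\dots>\varrho_{\alpha-1}>\rho_+>\rho_->\varrho_{\alpha+1}>\dots>\varrho_n>0 .
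\]
The $n$-component priority ASEP has a walking shock that is $\gamma$-localized between two translation-ergodic invariant measures $\pi^-$ and $\pi^+$. Under $\pi^\pm$, mode $\alpha$ has density $\rho_\pm$ and each mode $\beta\neq\alpha$ has density $\varrho_\beta$.
\end{theo}

\begin{rem}
1) The walk is a hidden variable. It is not the position of a second-class particle.

2) We do not treat several simultaneous shocks whose densities violate \eqref{res}. Theorem \ref{T2} rules out an extension of \cite{BS18} to all densities with exponentially localized measures, already for $K=1$. Whether one exists for $K\ge2$ with weaker localization remains open.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{A signed solution}

For $s\in\C$ put
\[
A=\frac{(1-\rho_+)(1-\rho_-)(\rho_+-s\rho_-)}{\Delta},\qquad
B=\frac{\rho_+\rho_-\big(s(1-\rho_-)-(1-\rho_+)\big)}{\Delta},
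\]
and $y_\pm=B/z_\pm$. At $s=1$ we have $A=(1-\rho_+)(1-\rho_-)$ and $B=\rho_+\rho_-$. For all $s$,
\begin{equation}\label{AB}
\begin{gathered}
B+Az_+=\rho_+,\quad A+y_+=1-\rho_+,\quad B+Az_-=s\rho_-,\quad A+y_-=s(1-\rho_-),\\
B-A=w^-s-w^+ .
\end{gathered}
\end{equation}
Define operators on polynomials $p(y)$ by
\[
Ep=(A+y)p,\qquad Dp=Bp+AB\,\frac{p(y)-p(\tau y)}{y}+(1-A-B-y)\,p(\tau y).
\]
A check on monomials gives
\begin{equation}\label{alg}
DE-\tau ED=(1-\tau)(AD+BE).
\end{equation}
The sum $X=D+E$ fixes the constant polynomial $1$. The linear form $\varphi$ with $\varphi_j=\varphi(y^j)$ given by
\begin{equation}\label{phi}
\varphi_0=0,\quad\varphi_1=-1,\quad\varphi_{j+1}=\Big(\frac{s-\tau^j}{1-\tau^j}-A-B\Big)\varphi_j-AB\,\varphi_{j-1}
\end{equation}
is the unique one with these initial values and $\varphi X=s\varphi$.

For a word $u$ of length $N$ put $F(u)=\varphi(X_{u_1}\cdots X_{u_N}1)$, where $X_1=D$ and $X_0=E$. Then $F(\emptyset)=0$, $F(1)=1$, and
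\begin{gather}
F(u10v)-\tau F(u01v)=(1-\tau)\big[AF(u1v)+BF(u0v)\big],\label{R1}\\
F(0u)+F(1u)=sF(u),\qquad F(u0)+F(u1)=F(u).\label{R2}
\end{gather}
Both $D$ and $E$ raise the joint degree in $(s,y)$ by at most one, and $\deg_s\varphi_j\le j-1$. So $F(u)$ is a polynomial in $s$ of degree less than $N$.

At $s=1$, \eqref{AB} gives $(Dp)(y_\pm)=\rho_\pm p(y_\pm)$ and $(Ep)(y_\pm)=(1-\rho_\pm)p(y_\pm)$. By uniqueness $\varphi(p)=[p(y_+)-p(y_-)]/\Delta$. Hence
\begin{equation}\label{F1}
\Delta F(u)\big|_{s=1}=\nu^+(u)-\nu^-(u).
\end{equation}

For $u$ placed on $[i,j]$ put $F_s(u)=s^iF(u)=\sum_ks^k\psi_k(u)$. By \eqref{R2} this consistently defines linear functionals $F_s$ and $\psi_k$ on cylinder functions. Moreover $\psi_k(u)=0$ unless $i\le k\le j$.

\begin{prop}\label{Psig}
The functionals $\sigma_k=\nu^+-\Delta\sum_{l\le k}\psi_l$ are translates of one another. The functional $\sigma_k$ equals $\nu^-$ on functions of the sites $\le k$ and $\nu^+$ on functions of the sites $>k$. It satisfies
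\begin{equation}\label{sigev}
\sigma_k\cL=w^+(\sigma_{k+1}-\sigma_k)+w^-(\sigma_{k-1}-\sigma_k).
\end{equation}
\end{prop}

\Proof The first two assertions follow from the definition and \eqref{F1}. Let $u$ be placed on $[1,N]$ and extend it to a word $\bar u$ on $[0,N+1]$. Write $\bar u^{(i)}$ for $\bar u$ with its $i$-th letter deleted, and put $\xi(1)=B$, $\xi(0)=-A$. Since $r=1/(1-\tau)$, relation \eqref{R1} shows that the gain minus loss term of the bond $(i,i+1)$ for the word $\bar u$ is
\[
\xi(\bar u_{i+1})F(\bar u^{(i+1)})-\xi(\bar u_i)F(\bar u^{(i)}).
\]
The sum over $0\le i\le N$ telescopes. Summing also over $\bar u_0$ and $\bar u_{N+1}$ and using \eqref{R2} gives $F_s(\cL u)=(B-A)(s-1)F(u)$. By \eqref{AB} this says
\[
F_s\cL=\big[w^+(s^{-1}-1)+w^-(s-1)\big]F_s .
\]
Comparing coefficients gives \eqref{sigev} for $\psi_k$. It follows for $\sigma_k$ because $\nu^+\cL=0$. \qed

The $\sigma_k$ need not be positive. For $\tau=0$ and the word $010$ on $[1,3]$, \eqref{R1} gives $\sigma_1(010)=\rho_+(1-\rho_+)(1-w^-)$, which is negative when $w^->1$.

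\subsubsection{Cluster expansion}

For $i<j$ and a word $u$ on $[i,j]$ define
\[
\Gamma^k(u)=\sigma_k\Big[\big(\one_{\{\eta_i=u_i\}}-\nu^-(u_i)\big)\prod_{i<l<j}\one_{\{\eta_l=u_l\}}\;\big(\one_{\{\eta_j=u_j\}}-\nu^+(u_j)\big)\Big].
\]
By Proposition \ref{Psig} this vanishes unless $i\le k<j$. Let $\Gamma^k_{ij}$ be the signed measure that is the product of $\nu^-$ on the sites $<i$, of $\Gamma^k$ on $[i,j]$, and of $\nu^+$ on the sites $>j$. It annihilates every function that does not depend on $\eta_i$, and every function that does not depend on $\eta_j$.

Expand the indicator of a word according to its leftmost centred factor among the sites $\le k$ and its rightmost centred factor among the sites $>k$. Terms with only one centred factor vanish under $\sigma_k$. Thus, on cylinder functions,
\begin{equation}\label{cluster}
\sigma_k=\nu_k+\sum_{i\le k<j}\Gamma^k_{ij}.
\end{equation}
Put $\Gamma_{ij}(s)=\sum_ks^{k-i}\Gamma^k_{ij}$ and $\Gamma_{ij}=\Gamma_{ij}(1)$.

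\begin{lmm}\label{Lcl}
There are $\delta>0$ and $\theta<1$ such that, for all $i<j$ and $|s-1|\le\delta$,
\[
|\Gamma_{ij}(s)|\le C\theta^{j-i}\sum_{k=i-1}^j\nu_k .
\]
\end{lmm}

\Proof Put $\varphi'(p)=\varphi((y-y_-)p)$. From $\sigma_{k-1}-\sigma_k=\Delta\psi_k$, \eqref{R2} and \eqref{AB},
\begin{equation}\label{Gphi}
(s-1)\sum_ks^{k-i}\Gamma^k(u)=\pm\Delta\,\varphi'\big(X_{u_{i+1}}\cdots X_{u_{j-1}}(y-y_+)\big).
\end{equation}
We bound the right side by $C\theta^{j-i}\max_k\nu_k(u)$ for $s$ near $1$. The maximum principle on a small circle around $1$ then removes the factor $s-1$.

Choose $z_*\in(z_-,z_+)$ with $\tau z_*<z_-$ and $z_*\notin\{\tau^mz_+:m\ge1\}$. Let $J\ge1$ be minimal with $\tau^Jz_+<z_*$. Put $\zeta_m=\tau^mz_+$ for $1\le m<J$ and $\zeta_J=z_*$, so that
\[
z_+>\zeta_1>\dots>\zeta_J>z_- .
\]
With $R=\rho_+\rho_-/z_*$, use the submultiplicative norm $\|\sum p_my^m\|=\sum|p_m|R^m$. All bounds below are uniform for $s$ close to $1$.

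{\it Step 1: $|\varphi'(p)|\le C\|p\|$.} Equation \eqref{phi} can be written as
\[
\varphi'(y^m)=Az_-\,\varphi'(y^{m-1})+\frac{\tau^m(s-1)}{1-\tau^m}\,\varphi_m .
\]
At $s=1$ the recursion \eqref{phi} has constant coefficients and characteristic roots $y_->Az_-$. Its coefficients depend on $s$ continuously, uniformly in the index. So for any $\varepsilon>0$ we have $|\varphi_m|\le C(|y_-|+\varepsilon)^m$ for $s$ close to $1$. At $s=1$ both $Az_-=y_+$ and $\tau y_-$ are smaller than $R$. Hence $|\varphi'(y^m)|\le CR^m$.

{\it Step 2: A triangular basis.} Define
\[
v(y)=\prod_{m\ge0}\Big(1-\frac{\tau^my}{y_+}\Big)^{-1}\Big(1-\frac{\tau^my}{Az_+}\Big)^{-1},\qquad
\Pi_m(y)=\prod_{l<m}\Big(1-\frac{\tau^ly}{y_+}\Big).
\]
Then $v(\tau y)/v(y)=1-y(1-A-B-y)/(AB)$. Therefore, with $g=pv$,
\[
(Ep)v=(A+y)g,\qquad(Dp)v=Bg+AB\,\frac{g(y)-g(\tau y)}{y}.
\]
These operations on $g$ have norms at most $|A|+R$ and $|B|+|AB|/R$. At $s=1$ these numbers are $A+B/\zeta_J$ and $B+A\zeta_J$. The function $1/v$ is entire, and $\Pi_Jv$ has no pole in $|y|\le R$. So by Step 1, $\varphi'$ of any word applied to $\Pi_J$ is at most $C$ times the product of these norms. For $1\le m<J$ the same formulas give
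\[
E\Pi_m=(A+B/\zeta_m)\Pi_m-(B/\zeta_m)\Pi_{m+1},\qquad D\Pi_m=(B+A\zeta_m)\Pi_m+y_+\Pi_{m+1}.
\]

{\it Step 3: H\"older's inequality.} Write $\zeta_m=z_-^{1-\lambda}z_+^{\lambda}$ with $0<\lambda<1$. At $s=1$, \eqref{AB} and the strict H\"older inequality give
\[
B+A\zeta_m<\rho_-^{1-\lambda}\rho_+^\lambda,\qquad A+B/\zeta_m<(1-\rho_-)^{1-\lambda}(1-\rho_+)^\lambda .
\]
Now $y-y_+=-y_+\Pi_1$. Apply the letters in \eqref{Gphi} from right to left, and expand according to the sites at which the index $m$ increases. There are at most $(j-i+1)^J$ terms. For some $\theta_0<1$, each is bounded by
\[
C\theta_0^{j-i}\prod_{l=i}^j\nu^-(u_l)^{1-\lambda_l}\nu^+(u_l)^{\lambda_l},\qquad0\le\lambda_i\le\dots\le\lambda_j\le1 .
\]
With $\lambda_{i-1}=0$ and $\lambda_{j+1}=1$, the product equals $\prod_{k=i-1}^j\nu_k(u)^{\lambda_{k+1}-\lambda_k}$. This is at most $\max_k\nu_k(u)$. \qed

\subsubsection{Positivity of sums over translates}

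For a word $u$ on $[1,N]$ put $Z(u)=\sum_{k=0}^N\sigma_k(u)$. By \eqref{cluster},
\begin{equation}\label{Zc}
Z(u)=\sum_{k=0}^N\nu_k(u)+\sum_{1\le i<j\le N}\Gamma_{ij}(u).
\end{equation}

\begin{lmm}\label{Llow}
There are $c_0>0$ and $\theta_1<1$ such that, for all $N$ and $u$,
\[
Z(u)\ge\sum_{k=0}^N\big(c_0-C\theta_1^k-C\theta_1^{N-k}\big)\nu_k(u).
\]
\end{lmm}

\Proof In this proof $A$ and $B$ are taken at $s=1$.

{\it Step 1: Padding.} We show that
\[
H(u)=\lim_{M\to\infty}\frac{Z(0^Mu1^M)}{(1-\rho_-)^M\rho_+^M}
\]
exists. Place the padded word on $[1-M,N+M]$ and expand as in \eqref{Zc}. After normalization the individual terms do not depend on $M$. The term $\nu_k$ becomes $\nu_k(u)$ for $0\le k\le N$. For $k<0$ it becomes $\nu_0(u)\big(\frac{1-\rho_+}{1-\rho_-}\big)^{|k|}$, and for $k>N$ it becomes $\nu_N(u)(\rho_-/\rho_+)^{k-N}$. By Lemma \ref{Lcl} the series converges absolutely.

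If $[i,j]\not\subset[1,N]$ and $i-1\le k\le j$, then $j-i\ge\min(k,N-k)$. So, with $\theta_1=\sqrt\theta$,
\begin{equation}\label{HZ}
|H(u)-Z(u)|\le C\sum_{k=0}^N\big(\theta_1^k+\theta_1^{N-k}\big)\nu_k(u).
\end{equation}
The series also shows that $H(0u)=(1-\rho_-)H(u)$ and $H(u1)=\rho_+H(u)$.

By \eqref{F1}, $Z(u)=\nu^+(u)+N\nu^-(u)+\Delta\,\partial_sF(u)|_{s=1}$. Differentiate \eqref{R1} at $s=1$. The terms containing $\partial_sA$ or $\partial_sB$ are multiples of $\nu^+-\nu^-$. The normalized $\nu^\pm$-weights of padded words decay exponentially in $M$. Hence
\begin{equation}\label{Hrec}
H(u10v)=\tau H(u01v)+(1-\tau)\big[AH(u1v)+BH(u0v)\big].
\end{equation}
This recursion has nonnegative coefficients. It reduces every word to the words $0^i1^j$, on which $H=H(\emptyset)(1-\rho_-)^i\rho_+^j$.

If $H(\emptyset)\le0$, then $H\le0$. Summing \eqref{HZ} over $u$ would then give $N+1\le C$ for all $N$. Thus $H(\emptyset)>0$.

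{\it Step 2: A subsolution.} Let $\tilde\nu_k$ be $\nu_k$ with $\rho_+$ and $\rho_-$ interchanged. Define
\[
t_k(\xi)=\nu_k(u)\tilde\nu_k(\xi),\qquad\omega(u)=\sum_{\xi\in\{0,1\}^N}\max_{0\le k\le N}t_k(\xi).
\]
Put $a=\rho_+(1-\rho_-)$ and $b=\rho_-(1-\rho_+)$, so that $a>b$ and $ab=AB$. The factor of site $l$ in $t_k$, for $l\le k$ and for $l>k$ respectively, is
\[
(B,B),\ (A,A),\ (b,a),\ (a,b)\qquad\text{when }(u_l,\xi_l)=(1,1),\ (0,0),\ (1,0),\ (0,1).
\]
It follows that $\omega(0u)=(A+a)\omega(u)=(1-\rho_-)\omega(u)$ and $\omega(u1)=(B+a)\omega(u)=\rho_+\omega(u)$.

Next consider a pair of sites $m,m+1$, and fix $\xi$ elsewhere. Let $U$ and $V$ be the maxima of the product of the other factors over $k<m$ and over $k>m$. The value of this product at $k=m$ is at most $\min(U,V)$. If the pair carries the letters $10$, the four choices of $\xi$ on it contribute
\[
2AB\max(U,V)+A\max(aU,bV)+B\max(bU,aV).
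\]
This is $A$ times the contribution of a single letter $1$ in place of the pair, plus $B$ times that of a single letter $0$. For the letters $01$ the terms are the same, except that one copy of $AB\max(U,V)$ may increase. Therefore
\[
\omega(u10v)=A\omega(u1v)+B\omega(u0v)\le\omega(u01v).
\]
Induction on the length and on the number of inversions in \eqref{Hrec} gives $H\ge H(\emptyset)\,\omega$.

{\it Step 3: A second moment bound.} Let $\vartheta=\sqrt A+\sqrt B<1$. We have
\[
\sum_kt_k\le(\max_kt_k)^{1/2}\sum_kt_k^{1/2},\qquad\sum_\xi\sqrt{t_jt_k}=\vartheta^{|j-k|}\sqrt{\nu_j(u)\nu_k(u)} .
\]
Summing the first inequality over $\xi$ and using Cauchy--Schwarz,
\[
\Big(\sum_k\nu_k(u)\Big)^2\le\omega(u)\sum_{j,k}\vartheta^{|j-k|}\sqrt{\nu_j(u)\nu_k(u)}\le\omega(u)\,\frac{1+\vartheta}{1-\vartheta}\sum_k\nu_k(u).
\]
So $H(u)\ge c_0\sum_k\nu_k(u)$, and \eqref{HZ} finishes the proof. \qed

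\subsubsection{Smoothing}

Take $\kappa=\kappa_\varepsilon$ from Lemma \ref{Lk} and put $\mu=\sum_k\kappa(k)\sigma_k$. In this part $C$ does not depend on $\varepsilon$ or $N$. For small $\varepsilon$, the bound $\kappa(i)\le Ce^{C\varepsilon|k-i|}\kappa(k)$ gives
\begin{equation}\label{sumcl}
\sum_{i<j}(j-i+1)\,\theta^{j-i}\kappa(i)\sum_{k=i-1}^j\nu_k\le C\,\nu[\kappa].
\end{equation}
Expand the polynomial $\Gamma_{ij}(s)=\sum_m(s-1)^m\Gamma_{ij}^{[m]}$. With $\nabla$ the forward difference,
\[
\sum_k\kappa(k)\Gamma^k_{ij}=\sum_{m\ge0}\nabla^m\kappa(i)\,\Gamma^{[m]}_{ij}.
\]
Lemma \ref{Lcl} and Cauchy's estimate give $|\Gamma^{[m]}_{ij}|\le C\delta^{-m}\theta^{j-i}\sum_{k=i-1}^j\nu_k$. Also $|\nabla^m\kappa|\le(C\varepsilon)^m\kappa$ for $m\ge1$. By \eqref{cluster} and \eqref{sumcl}, $\mu$ is therefore a finite signed measure for small $\varepsilon$, and
\begin{equation}\label{muap}
|\mu|\le C\nu[\kappa],\qquad\Big|\mu-\nu[\kappa]-\sum_{i<j}\kappa(i)\Gamma_{ij}\Big|\le C\varepsilon\,\nu[\kappa].
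\end{equation}

For the lower bound fix $N$ and define
\[
Z_m=\sum_{k=m}^{m+N}\nu_k+\sum_{m<i<j\le m+N}\Gamma_{ij},\qquad\bar Z=\frac1{N+1}\sum_{m\in\Z}\kappa(m)Z_m .
\]
The measure $Z_m$ is the product of $\nu^-$ on the sites $\le m$, of $Z$ on the next $N$ sites, and of $\nu^+$ on the rest. As $\varepsilon\to0$, $\kappa(k)/\kappa(m)\to1$ uniformly over $|k-m|\le N$. So Lemma \ref{Llow} gives
\[
\bar Z\ge\big(c_0-C/N-o(1)\big)\nu[\kappa].
\]
In $\bar Z$ the coefficient of $\nu_k$ is $\kappa(k)(1+o(1))$, and that of $\Gamma_{ij}$ is
\[
\kappa(i)\,(1+o(1))\,\frac{(N-j+i)_+}{N+1}.
\]
By \eqref{sumcl} and \eqref{muap}, $|\mu-\bar Z|\le(C/N+o(1))\nu[\kappa]$. Choosing first $N$ large and then $\varepsilon$ small yields $\mu\ge\frac12c_0\nu[\kappa]$. This proves (ii). Since $\sigma_k(1)=1$, $\mu$ is a probability measure.

Part (iii) follows from Proposition \ref{Psig}, and \eqref{walk} follows from \eqref{sigev} and Lemma \ref{Lgen}. On the sites $\ge d$ we have $\nu_k=\nu^+$ for $k<d$, and the clusters with $i<d$ vanish. Hence $\|\mu-\nu^+\|_{[d,\infty)}\le C\sum_{k\ge d-1}\kappa(k)$. The left half-line is treated in the same way. \qed

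\subsection{Proof of Theorem \ref{T2}}

Suppose that $\mu\ll\nu_0$ is a $1$-localized walking shock. Let $\mu^0$ be the measure of Theorem \ref{T1} for $\gamma=1/2$, with kernel $\kappa$. We show that $\mu$ must be built from the functional $F$, and then that $F$ grows too fast.

All $\nu_k$ are equivalent, and $d\nu_k/d\nu_0\to0$ almost surely as $|k|\to\infty$. Let $\hat X(\eta)$ be the smallest maximizer of $k\mapsto(d\nu_k/d\nu_0)(\eta)$. It is covariant under translations. For $k>0$, the event $\hat X=k$ implies $d\nu_k/d\nu_{\lfloor k/2\rfloor}\ge1$. This is an event on the sites in $(k/2,k]$ with exponentially small $\nu^+$-probability. The case $k<0$ is symmetric. So $\hat X$ has finite moments of all orders under $\mu$ and under $\mu^0$.

\subsubsection{Uniqueness}

\begin{lmm}\label{Lerg}
Let $m\ll\nu_0$ be a signed measure that is finite on each set $\{\hat X=k\}$ and invariant under translations and under $S_t$. If $m(\hat X=0)=0$, then $m=0$.
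\end{lmm}

\Proof The measure $\Lambda=\sum_x\mu^0_x$ is equivalent to $\nu_0$. It is invariant under translations and under $S_t$, and $\Lambda(\hat X=0)=1$. So it is a stationary probability measure for the process modulo translations. Write $m=h\Lambda$. Invariance of $m$ says that $\mathbf E[h(\eta(0))\mid\eta(t)]=h(\eta(t))$ in this stationary process. The two variables have the same law, so $h(\eta(t))=h(\eta(0))$ almost surely. This remains true for every initial law $\ll\nu_0$.

Start from $\mu^0$ and use the graphical construction. Add one ring, at a uniform time $T\in(0,1)$, to the clock that turns $10$ into $01$ on a fixed bond. Call the modified process $\tilde\eta$. The law of the modified clocks is absolutely continuous with respect to the original law. Hence $h(\tilde\eta(1))=h(\eta(0))=h(\eta(T))$ almost surely. The law of $\tilde\eta(T)$ is also $\ll\nu_0$, so $h(\tilde\eta(1))=h(\tilde\eta(T))$.

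The law of $\eta(T)$ is equivalent to $\nu_0$. Thus $h$ is $\nu_0$-almost surely invariant under the exchange on any bond. By the Hewitt--Savage law, applied to each half-line in turn, $h$ is constant. The constant is $m(\hat X=0)=0$. \qed

Put $a_k=\mu(\hat X=k)$, $a^0_k=\mu^0(\hat X=k)$ and
\[
\lambda=\sum_ka^0_k\mu_k-\sum_ka_k\mu^0_k .
\]
Then $\lambda(\hat X=k)=0$ for every $k$. The signed measure $\lambda$ satisfies \eqref{walk}. It is dominated by a positive solution of \eqref{walk} under which $\hat X$ has all moments. This justifies the rearrangements that follow.

We claim that $m_j:=\sum_xx^j\lambda_x=0$ for all $j\ge0$. Suppose this holds for all smaller indices. A translation, or an application of $S_t$, changes the weight $x^j$ by a polynomial of lower degree. So $m_j$ is invariant under both, and $m_j=0$ by Lemma \ref{Lerg}.

Let $g$ be a cylinder function. By localization, $\lambda_x(g)$ decays faster than any power of $|x|$. Let $f_R(x)=x^j\Theta(x/R)$, where $\Theta$ is a smooth compactly supported function equal to $1$ near $0$. In
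\[
\sum_xf_R(x)\lambda_x(g)=\sum_k\sum_xf_R(x)\,\lambda_x\big(g\one_{\{\hat X=k\}}\big)
\]
the claim lets us subtract from $f_R$ its Taylor polynomial of degree $j+1$ at $k$. The derivative $f_R^{(j+2)}$ is $O(R^{-2})$ and is supported in an interval of length $O(R)$. So the sum is $O(1/R)$, and
\begin{equation}\label{flat}
\sum_xx^j\lambda_x(g)=0\qquad\text{for all }j\ge0 .
\end{equation}

Define $F^\mu_s(g)=\Delta^{-1}\sum_xs^x(\mu_{x-1}-\mu_x)(g)$. By $1$-localization this is analytic near the unit circle. On that circle $|F^\mu_s(g)|\le C(N+1)\|g\|_\infty$ for $g$ depending on $N$ consecutive sites.

Write $\hat a(s)=\sum_ka_ks^{-k}$, and define $\hat a^0$ and $\hat\kappa$ in the same way. By \eqref{flat}, the function $\hat a^0F^\mu_s(g)-\hat a\hat\kappa F_s(g)$ vanishes to infinite order at $s=1$ along the circle. Since $F_s(\eta_1)=s$ and $\hat a^0(1)=1$, so does the analytic function $sF^\mu_s(g)-F^\mu_s(\eta_1)F_s(g)$. That function is therefore zero.

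The analytic function $F^\mu_s(\eta_1)$ equals $1$ at $s=1$, so its zeros are isolated. Hence there are points $s$ of the unit circle, arbitrarily close to $-1$, at which
\begin{equation}\label{growth}
|F(g)|\le C(N+1)\|g\|_\infty\qquad\text{for all $N$ and all }g:\{0,1\}^N\to\C .
\end{equation}

\subsubsection{Exponential growth}

At $s=-1$ we have $A>0>B$. So $|A+B\pm2\sqrt{AB}|=A-B=w^++w^-$, which exceeds $1$ by \eqref{weak}. Fix $s\neq1$ satisfying \eqref{growth} and so close to $-1$ that $AB\ne0$, $A/B\notin(0,\infty)$ and
\[
\Xi:=\max_\pm\big|A+B\pm2\sqrt{AB}\big|>1 .
\]
Choose $\varepsilon>0$ with $(1+\varepsilon)^2<\Xi$.

Identify functions of $N$ letters with elements of degree $N$ in the free algebra on $D,E$. Complete this algebra in the norm $\sum_N(1+\varepsilon)^N\|g_N\|_\infty$, and divide by the closed ideal generated by \eqref{alg}. By \eqref{growth} and \eqref{R1}, $F$ is a nonzero bounded form on the resulting Banach algebra. Also $\|X\|\le1+\varepsilon$.

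Put $e=D/B-1$, $e^\dagger=E/A-1$ and $M=1-e^\dagger e$. Then
\[
ee^\dagger=1-\tau M,\quad eM=\tau Me,\quad Me^\dagger=\tau e^\dagger M,\quad X=A+B+Be+Ae^\dagger .
\]
Let $\beta_\pm=Az_\pm+B/z_\pm$. By \eqref{R2} and \eqref{AB}, multiplying by $Be+Ae^\dagger$ inside $F$ gives a factor $\beta_-$ on the left and a factor $\beta_+$ on the right.

Put $f_j=F(M^j)$. Applying the two rules to $e$ gives $f_1=(1-s)/((1-\tau)AB)\ne0$. Now let $j\ge1$ and $t=\tau^j$. Applying the rules to $M^j$ gives
\[
B(1-t^2)F(M^je)=(\beta_+-t\beta_-)f_j .
\]
Applying them to $M^je$, and using $f_{j+1}=f_j-tF(e^\dagger M^je)$, gives
\[
(1-\tau t^2)f_{j+1}=(1-t^2)f_j-\frac tA(\beta_--t\beta_+)F(M^je).
\]
Together these yield
\[
\frac{f_{j+1}}{f_j}=\frac{\big(1-t\frac{z_+}{z_-}\big)\big(1-t\frac{z_-}{z_+}\big)\big(1-t\frac{Az_+z_-}{B}\big)\big(1-t\frac{B}{Az_+z_-}\big)}{(1-t^2)(1-\tau t^2)} .
\]
By our hypotheses no factor vanishes. So $f_j$ has a nonzero limit, and $M$ has spectral radius at least $1$.

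Let $\zeta$ be a spectral value of $M$ of maximal modulus. It lies on the boundary of the spectrum, so there are elements $b_k$ of norm one with $(M-\zeta)b_k\to0$. Then $(\tau M-\zeta)eb_k\to0$. Since $\tau M-\zeta$ is invertible, $eb_k\to0$. Hence $\zeta=1$.

For fixed $N$, commuting $e$ to the right gives
\[
X^Nb_k=\sum_{j=0}^Nx_{N,j}(e^\dagger)^jb_k+o(1),\qquad x_{N,0}=\int\big(A+B+\sqrt{AB}\,\xi\big)^N\varpi(d\xi).
\]
Here $\varpi$ is the spectral measure of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{1-\tau^j}$, $j\ge1$. This matrix has norm at most $2$ and is a compact perturbation of the free one, so $\varpi$ has support $[-2,2]$. The Cauchy transform of a positive measure on a segment does not extend analytically across any point of the support. Therefore $\limsup_N|x_{N,0}|^{1/N}=\Xi$.

On the other hand, $M(e^\dagger)^jb_k=\tau^j(e^\dagger)^jb_k+o(1)$. So
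\[
\prod_{j=1}^N(M-\tau^j)\,X^Nb_k=x_{N,0}\prod_{j=1}^N(1-\tau^j)\,b_k+o(1).
\]
As $M$ has spectral radius $1$, the product of the factors $M-\tau^j$ has norm at most $C(1+\varepsilon)^N$. Thus $|x_{N,0}|\le C(1+\varepsilon)^{2N}$, which contradicts the choice of $\varepsilon$. \qed

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}

\subsubsection{Stability of the queue}

\begin{lmm}\label{Lq}
Let the input be regular with $\overline\varrho<\varrho$.

\noindent (a) For the queue started empty at $R+1$, ${\rm Prob}[Y^\alpha_k\ge y]\le Ce^{-cy}$, uniformly in $k$ and $R$.

\noindent (b) Run two copies of \eqref{queue} through an interval of length $d$, with the same input and the same $\chi,U$. Let one start empty and the other from a length $Y$ that is independent of $\chi,U$ on this interval. They end with different lengths with probability at most ${\rm Prob}[Y\ge cd]+Ce^{-cd}$.
\end{lmm}

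\Proof (a) Choose $y_0$ with $\varrho(1-\tau^{y_0})>\overline\varrho$. While the length is at least $y_0$, its increment at site $l$ is at most $m^1_l-\chi_l\one_{\{U_l>\tau^{y_0}\}}$. So $Y^\alpha_k-y_0$ is at most the largest partial sum of these variables starting at $k$, the empty sum included. Regularity and a union bound give the exponential tail.

(b) The difference of the two lengths is nonnegative and never increases. Outside an event of probability $Ce^{-cd}$, services outnumber arrivals by at least $c'd$, so the lower copy leaves at least $c'd$ services unused. Condition on the input and on the lower trajectory. At each unused service a positive difference drops by one with conditional probability at least $1-\tau$. A binomial tail bound finishes the proof. \qed

\subsubsection{A two-site identity}

Fix the queue lengths on entering two adjacent sites. Let the inputs be $a$ on the left and $a'$ on the right; the right site is processed first. Let $K_{\chi\chi'}$ be the kernel from the input pair to the output pair, given the two services. Let $h$ be the generator on one bond. We claim that
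\begin{equation}\label{two}
\begin{gathered}
K_{00}h=hK_{00},\qquad K_{11}h=hK_{11},\\
(K_{01}+K_{10})h-h(K_{01}+K_{10})=K_{01}-K_{10}.
\end{gathered}
\end{equation}
The final queue lengths are determined by the unordered input and output pairs, which $h$ does not change. So \eqref{two} then holds jointly with these lengths.

Both sides of the first identity vanish. For the others put $t_j=\tau^{Y^j}$ for $1\le j\le n$ and $t_{n+1}=1$. A service with input $a$ has output $1+b$, where $b=\max(a,\zeta)$ and ${\rm Prob}[\zeta<j]=t_j$.

{\it One service.} Let $p$ and $p'$ be the probabilities of $b<j$ under $K_{01}$ and $K_{10}$. Then
\[
p=\one_{\{a'<j\}}t_j,\qquad p'=\one_{\{a<j\}}\tau^{\one_{\{a'\ge j\}}}t_j .
\]
Checking the four positions of $a,a'$ relative to $j$ gives $hp=r(p'-p)$ and $hp'=\ell(p-p')$. Compare the weights of the outputs $(0,1+b)$ and $(1+b,0)$. Since $r-\ell=1$, this gives the third identity.

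{\it Two services.} We may assume $\tau>0$, since the case $\tau=0$ follows by continuity. The first service lowers $Y^j$ exactly when $a'<j\le b'$, and otherwise leaves it unchanged. Therefore
\begin{align*}
W(j,j')&:={\rm Prob}[b<j,\,b'<j']\\
&=\one_{\{a<j,\,a'<j'\}}\,t_j\Big[t_{j'}+\one_{\{a'<j\}}(\tau^{-1}-1)(t_{j'}-t_j)_+\Big].
\end{align*}
Call a measure $m$ on pairs balanced if $m(a,a')=\tau m(a',a)$ whenever $a>a'$. The operator $h$ is $0$ on symmetric functions. It is $-(r+\ell)$ on the complementary space of functions annihilated by all balanced measures. So it suffices to show that $K_{11}$ preserves symmetric functions and balanced measures.

For $j\le j'$, the probability that $\min(b,b')<j$ and $\max(b,b')<j'$ is
\[
W(j,j')+W(j',j)-W(j,j).
\]
This expression is symmetric in $a,a'$, so symmetric functions are preserved.

For $j<j'$, consider the probabilities of $\{b'<j\le b<j'\}$ and of $\{b<j\le b'<j'\}$. They are
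\[
\begin{array}{ll}
t_j(t_{j'}-t_j)\ \text{ and }\ \tau^{-1}t_j(t_{j'}-t_j)&\text{if }a,a'<j,\\[1mm]
t_jt_{j'}\ \text{ and }\ 0&\text{if }a'<j\le a<j',\\[1mm]
0\ \text{ and }\ t_jt_{j'}&\text{if }a<j\le a'<j',
\end{array}
\]
and both vanish otherwise. For a balanced input the first is thus $\tau$ times the second. Taking differences in $j'$ and in $j$ shows that the output is balanced. This proves \eqref{two}.

\subsubsection{Passage to the infinite lattice}

Let $\partial_k$ denote the derivative with respect to the service probability at site $k$. Averaging \eqref{two} over the services shows that the bond $(k,k+1)$ contributes $\varrho(1-\varrho)(\partial_{k+1}-\partial_k)\cT_R$ to $\cT_R\cL-\cL\cT_R$.

Let $g$ depend on the sites in $[i,j]$, and let $R>j$. The sum over the bonds in $[i-1,R]$ telescopes, and $\partial_{i-1}\cT_Rg=0$. Hence
\[
\cT_R\cL g-\cL\cT_Rg=\varrho(1-\varrho)\,\partial_R\cT_Rg-\cL_{R,R+1}\cT_Rg,
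\]
where $\cL_{R,R+1}$ is the term of $\cL$ for the bond $(R,R+1)$. Each term on the right compares two runs that differ only at site $R$. After that site all queue lengths are $0$ or $1$. By Lemma \ref{Lq}(b), the $\mu^x$-expectation of the right side tends to $0$ as $R\to\infty$.

The function $\cT_Rg$ is a cylinder function. So \eqref{inter} and dominated convergence give
\[
\mu^x\cT(\cL g)=\lim_{R\to\infty}\sum_yG(x,y)\,\mu^y(\cT_Rg)=\sum_yG(x,y)\,\mu^y\cT(g).
\]
Lemma \ref{Lgen} now gives \eqref{inter} for $\mu^x\cT$.

Mode $1$ of the output is Bernoulli($\varrho$). The number of particles of output mode $\alpha+1$ in an interval differs from that of input mode $\alpha$ only by the queue lengths at the two ends. So Lemma \ref{Lq}(a) gives regularity. This proves Theorem \ref{T3}.

For Theorem \ref{T4}, start from the measure $\mu$ of Theorem \ref{T1} and from $\nu^\pm$. By part (ii) of that theorem, all three are regular with bounds $(\rho_-,\rho_+)$. Apply $\cT$ with the densities $\varrho_{\alpha-1},\dots,\varrho_1$. Then apply the mirrored kernel with $\varrho_{\alpha+1},\dots,\varrho_n$.

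By Theorem \ref{T3} the image of $\mu$ is a walking shock. The same theorem with $G=0$ shows that the images $\pi^\pm$ of $\nu^\pm$ are invariant. They are factors of i.i.d.\ sequences and hence ergodic. They have the stated densities because the queue lengths are integrable.

It remains to check localization. The output on $[d,\infty)$ depends only on the input there. Also, by Lemma \ref{Lq}, a queue agrees on $(-\infty,-2d]$ with one started empty at $-d$, outside an event of probability $Ce^{-cd}$. So for regular $\mu$ and $\pi$,
\begin{align*}
\|\mu\cT-\pi\cT\|_{[d,\infty)}&\le\|\mu-\pi\|_{[d,\infty)},\\
\|\mu\cT-\pi\cT\|_{(-\infty,-2d]}&\le\|\mu-\pi\|_{(-\infty,-d]}+Ce^{-cd}.
\end{align*}
The mirrored kernel obeys the mirrored bounds. Thus every step preserves $\gamma$-localization. \qed

\appendix

\section{Two auxiliary lemmas}

\begin{lmm}\label{Lgen}
Let $\mu^x$ be probability measures indexed by a countable set, and let $G$ be a Markov generator on this set with bounded rates. Then \eqref{inter} holds if and only if $\mu^x(\cL g)=\sum_yG(x,y)\mu^y(g)$ for all $x$ and all cylinder functions $g$.
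\end{lmm}

\Proof One direction is differentiation at $t=0$. For the other, cylinder functions form a core for $\cL$ \cite[Ch.~I]{Lig}, so the identity extends to the whole domain. Then $u_t(x)=\mu^x(S_tg)$ solves $\dot u=Gu$ in $\ell^\infty$. Since $G$ is bounded, $u_t=e^{tG}u_0$. \qed

\begin{lmm}\label{Lk}
Let $0<\gamma<1$. There is a constant $C$ such that for each $\varepsilon\in(0,1]$ there is a strictly positive distribution $\kappa=\kappa_\varepsilon$ on $\Z$ with $\kappa(k)=O(e^{-|\varepsilon k|^\gamma})$ and
\[
\kappa(k+l)\le Ce^{C\varepsilon|l|}\kappa(k),\qquad|\nabla^m\kappa(k)|\le(C\varepsilon)^m\kappa(k)\quad(m\ge1).
\]
\end{lmm}

\Proof We use Ingham's classical product of sinc functions. Take $\gamma'\in(\gamma,1)$, $a_j=j^{-1/\gamma'}$ and
\[
h(z)=\prod_{j\ge1}\Big(\frac{\sin a_jz}{a_jz}\Big)^2,\qquad g(z)=\int_{\mathbb R}h(z-t)\,e^{-|t|^\gamma}dt .
\]
We have $|\sin z/z|\le e^{|{\rm Im}\,z|}\min(1,|{\rm Re}\,z|^{-1})$ and $\sum a_j<\infty$. Counting the $j$ with $a_j|x|\ge e$ gives $|h(x+iy)|\le Ce^{C|y|-c|x|^{\gamma'}}$. So $g$ is entire.

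Subadditivity of $|t|^\gamma$ gives, for real $x$ and complex $z$,
\[
g(x)\ge ce^{-|x|^\gamma},\qquad|g(x+z)|\le Ce^{C|z|}e^{-|x|^\gamma}.
\]
Cauchy's estimate on circles of radius $m$ then gives $|g^{(m)}(x+t)|\le C^mg(x)$ for $0\le t\le m$. Take $\kappa(k)$ proportional to $g(\varepsilon k)$, and write $\nabla^m\kappa$ as an integral of the $m$-th derivative over $[0,1]^m$. \qed

\end{document}
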